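# The inviscid compressible Oldroyd-B system without stress diffusion or without relaxation: global solutions at critical regularity and sharp decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang and Wen proved global existence for the inviscid compressible Oldroyd-B system for small data in $H^3(\mathbb R^3)$, when the relaxation rate $a$ and the diffusion coefficient $\varepsilon$ are both positive. We show that either mechanism alone suffices, in every dimension $d\ge2$, for data of size $c(a+\varepsilon)$ in a critical Besov space. This includes the purely hyperbolic case $\varepsilon=0$. In particular it covers the compressible upper-convected Maxwell model, for which multi-dimensional global solutions were known for analytic data. We also prove two-sided decay estimates, which improve the rate $t^{-9/4}$ of Liu, Wang and Wen for $\|\nabla^3\tau\|_{L^2}$ to the sharp rate $t^{-11/4}$.

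## 1. Introduction

We study the inviscid case of the model of Barrett, Lu and Süli [BLS] on $\mathbb R^d$, in the form used in [LWW]:
$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\rho D_tu+\nabla\big(P(\rho)+q(\eta)\big)=\operatorname{div}\tau,\\
\partial_t\eta+\operatorname{div}(\eta u)=\varepsilon\Delta\eta,\\
D_t\tau+a\tau-\varepsilon\Delta\tau=\mathcal B\nabla u .
\end{cases}\tag{1.1}
$$
Here $D_t=\partial_t+u\cdot\nabla$, $(\nabla u)_{il}=\partial_lu_i$, the matrix $\tau$ is symmetric, and
$$
\mathcal BG=G\mathbb T+\mathbb TG^{T}-(\operatorname{tr}G)\tau,\qquad \mathbb T=\tau+k\eta I,\qquad q(\eta)=k(L-1)\eta+\mathfrak z\eta^2 .
$$
We assume $k>0$, $L\ge1$, $\mathfrak z\ge0$, and that $P$ is smooth with $P'>0$ on $(0,\infty)$. In the notation of [LWW], $a=A_0/(2\lambda)$. We perturb a constant state $\bar\rho,\bar\eta>0$, $u=0$, $\tau=0$.

### 1.1. Previous results

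* **With solvent viscosity.** Small global solutions and decay rates are due to Wang–Wen [WW] and Zhai–Li [ZL] for $\varepsilon>0$, and to Liu–Lu–Wen [LLW] and Zhao–Li–Liang–Zhai [ZLLZ] for $\varepsilon=0$.
* **Inviscid, with $a,\varepsilon>0$.** Liu–Wang–Wen [LWW] proved global existence for small data in $H^3(\mathbb R^3)$, with a threshold depending on $a$ and $\varepsilon$. Under an $L^1$ assumption they obtained decay rates, including $\|\nabla^3\tau\|_{L^2}\lesssim t^{-9/4}$. They remarked that this rate is not expected to be sharper. Zhu [Z] treated a related generalized inviscid model in $H^s$, $s\ge5$.
* **Inviscid, with $\varepsilon=0$.** The term $\mathcal B\nabla u$ loses a derivative in the usual energy estimate. The special case $q\equiv0$, $\eta=\rho$ is the compressible upper-convected Maxwell (UCM) model. Boyaval [B] proved local well-posedness in Sobolev spaces through a symmetric hyperbolic reformulation, and Wang–Boyaval–Hu [WBH] obtained global solutions in one dimension. In three dimensions, Pan [P] and Guan–Hu [GH] obtained global solutions of Maxwell models for small *analytic* data. The model in [GH] is exactly this special case.

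### 1.2. Results

Put $h=d/2$, $\kappa=a+\varepsilon$, and
$$
Z=(p,n,u,\tau),\qquad n=\eta-\bar\eta,\qquad p=P(\rho)+q(\eta)-P(\bar\rho)-q(\bar\eta).
$$
The map $(\rho-\bar\rho,n)\mapsto(p,n)$ is a diffeomorphism near $0$.

We write $\|\cdot\|$ for the $L^2$ norm, $\Lambda=\sqrt{-\Delta}$, $\dot B^s=\dot B^s_{2,1}$ and $B^s=B^s_{2,1}$. Set $\mathbb X=\dot B^{h-1}\cap\dot B^{h+1}$ and
$$
\mathcal W=\|(p,u,\tau)\|_{\dot B^{h+1}}+a\|\tau\|_{\dot B^h}+\varepsilon\|(n,\tau)\|_{\dot B^{h+2}} .
$$
For $d\ge3$ we have $L^2\cap\mathbb X=B^{h+1}$, which contains $H^s$ for every $s>h+1$.

**Theorem 1.** *Let $d\ge2$ and $\kappa_*>0$. There are $\delta_0,C>0$, depending only on $d,\kappa_*,P,q,k,\bar\rho,\bar\eta$, with the following property. Let*
$$
a\ge0,\quad\varepsilon\ge0,\quad 0<a+\varepsilon\le\kappa_*,\qquad Z_0\in L^2,\quad \|Z_0\|_{\mathbb X}\le\delta_0(a+\varepsilon).
$$

(i) *System (1.1) has a global solution $Z\in C_b([0,\infty);L^2\cap\mathbb X)$, and*
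$$
\sup_{t\ge0}\|Z(t)\|_{\mathbb X}+\kappa\int_0^\infty\mathcal W\,dt\le C\|Z_0\|_{\mathbb X}.
$$
*It is unique among solutions in $C([0,T];B^{h+1})$ with $\inf\rho>0$.*

(ii) *For each $s>h+1$ there are $\delta_s\in(0,\delta_0]$ and $C_s$, independent of $a,\varepsilon$, such that if $Z_0\in H^s$ and $\|Z_0\|_{\mathbb X}\le\delta_s\kappa$, then $Z\in C([0,\infty);H^s)$ and*
$$
\sup_{t\ge0}\|Z(t)\|_{H^s}+\sqrt\varepsilon\,\|\nabla(n,\tau)\|_{L^2(0,\infty;H^s)}\le C_s\|Z_0\|_{H^s}.
$$

(iii) *Two solutions from (i), with parameters $(a,\varepsilon)$ and $(a^\sharp,\varepsilon^\sharp)$, satisfy*
$$
\sup_{[0,T]}\|Z-Z^\sharp\|\le C_T\big(\|Z_0-Z_0^\sharp\|+|a-a^\sharp|+|\varepsilon-\varepsilon^\sharp|\big),
$$
*where $C_T$ depends also on $T$ and on a bound for $\|Z_0^\sharp\|$.*

Thus the limit $\varepsilon\to0$ at fixed $a>0$, and the limit $a\to0$ at fixed $\varepsilon>0$, both hold with a linear rate on bounded time intervals.

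**Theorem 2.** *In Theorem 1, let $a>0$ and $(\rho_0-\bar\rho,\eta_0-\bar\eta,u_0,\operatorname{div}\tau_0)\in L^1$. The constants below may depend on $a,\varepsilon$ and the data.*

(i) *If $\varepsilon>0$ and the hypotheses of Theorem 1(ii) hold, then for all $0\le m\le s$,*
$$
\|\Lambda^mZ(t)\|\lesssim(1+t)^{-\frac d4-\frac m2},\qquad \|\Lambda^m\tau(t)\|\lesssim(1+t)^{-\frac d4-\frac{m+1}2}.
$$

(ii) *If $\varepsilon=0$, the first bound holds for $(p,u,\tau)$ when $0\le m\le h+1$, and the second holds when $0\le m\le h$.*

(iii) *If $\int(\rho_0u_0+a^{-1}\operatorname{div}\tau_0)\,dx\ne0$, then in both cases, in the same ranges and for large $t$,*
$$
\|\Lambda^mu(t)\|\gtrsim t^{-\frac d4-\frac m2},\qquad\|\Lambda^m\tau(t)\|\gtrsim t^{-\frac d4-\frac{m+1}2}.
$$

**What is new.**

1. Compared with [LWW], either the diffusion or the relaxation may vanish. The threshold is uniform as one of them tends to zero, the regularity is critical, and every $d\ge2$ is allowed.
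2. To our knowledge, Theorem 1 is the first multi-dimensional global existence result for (1.1) with $\varepsilon=0$ at finite regularity, even for the UCM model. It also permits a variable concentration $\eta/\rho$. For $\varepsilon=0$ this ratio is transported, so in general $\rho$ and $\eta$ do not converge to $\bar\rho$ and $\bar\eta$.
3. Under the hypotheses of [LWW], Theorem 2 gives $\|\nabla^3\tau\|\lesssim(1+t)^{-11/4}$, and this rate is sharp.

We do not treat the Newtonian scaling $a\sim k\to\infty$ studied in [GH], and we do not claim that the threshold $\delta_0\kappa$ is optimal.

**Method.** The main step is Lemma 3. It removes the derivative loss by means of an auxiliary damped displacement, in a way that is compatible with diffusion. The cancellation behind it is a linearized Piola identity, related to the elastodynamic structure used in [B].

The total pressure $p$ is used for the viscous problem in [ZLLZ]. The cross terms in Section 3 follow Kawashima [K] and Danchin [D]. The space $\mathbb X$ is used for partially dissipative systems in [CD], and deriving decay from a negative-order norm follows [GW].

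## 2. An energy functional for the stress

In Sections 2–5, constants are independent of $a$ and $\varepsilon$. Let $\alpha=\rho P'(\rho)$, $q'=q'(\eta)$ and $K=\alpha+\eta q'$. Then
$$
D_tp+K\operatorname{div}u=\varepsilon q'\Delta n .
$$
Hence, with $V=(p,u,\tau,\varepsilon\nabla n)$, system (1.1) takes the form
$$
D_tZ+\mathbf A(Z)\nabla V+\big(0,0,0,(a-\varepsilon\Delta)\tau\big)=0, \tag{2.1}
$$
where $\mathbf A$ is smooth near $0$ and independent of $a,\varepsilon$.

Let $g=\|\nabla u\|_\infty+\|D_tZ\|_\infty$. Call a solution $Z\in C(J;B^{h+1})$ on $J=[t_0,t_1]$ *admissible* if
$$
\sup_J\big(\|Z\|_\infty+\|\nabla Z\|_\infty\big)\le\delta\kappa,\qquad\int_Jg\,dt\le1 .
$$
The small constant $\delta$ is fixed in Section 3. For an admissible solution and a smooth function $\Phi$,
$$
|\Phi(Z)-\Phi(0)|+|\nabla(\Phi(Z))|\lesssim\delta\kappa,\qquad|D_t\Phi(Z)|\lesssim g.
$$

We repeatedly use $\frac d{dt}\int F=\int(D_tF+F\operatorname{div}u)$. For example, if
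$$
D_tr+\alpha\operatorname{div}v=F_1,\qquad\rho D_tv+\nabla r-\operatorname{div}\Theta=F_2, \tag{2.2}
$$
then
$$
\frac12\frac d{dt}\int\Big(\frac{r^2}\alpha+\rho|v|^2\Big)\le-\int\Theta:\nabla v+Cg\|(r,v)\|^2+C\|(F_1,F_2)\|\,\|(r,v)\|. \tag{2.3}
$$
The same holds with any smooth positive functions of $Z$ in place of $\alpha$ and $\rho$.

We consider two choices of a stress variable $S$ and of linear maps $\mathbf B,\mathbf C$. Here $\sigma$ is a symmetric matrix and $\varphi$ is a scalar.

* **(I)** $S=\sigma$, $\ \mathbf BG=\mathcal BG$, $\ \mathbf CS=\sigma$.
* **(II)** $S=(\sigma,\varphi)$, $\ \mathbf BG=(\mathcal BG,-\eta\operatorname{tr}G)$, $\ \mathbf CS=\sigma-q'\varphi I$.

**Lemma 3.** *Let $Z$ be admissible. In case (I) or (II), let $v,S\in C(J;B^{h+1})$ and $F\in L^1(J;L^2)$ satisfy*
$$
(D_t+\kappa-\varepsilon\Delta)S=\mathbf B\nabla v+F. \tag{2.4}
$$
*Then there is an absolutely continuous function $\mathcal S(t)\ge c\|S(t)\|^2$, with $\mathcal S(t_0)\le C\|S(t_0)\|^2$, such that*
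$$
\frac12\mathcal S'+\frac\kappa2\mathcal S+c\varepsilon\|\nabla S\|^2\le\int\mathbf CS:\nabla v+Cg\mathcal S+C\big(\delta\kappa\|v\|+\|F\|\big)\mathcal S^{1/2}. \tag{2.5}
$$

*Proof.* We have $\mathbf C\mathbf B=\mathcal A+\mathcal N$, where
$$
\mathcal AG=G\mathbb T+b(\operatorname{tr}G)I,\qquad\mathcal NG=\mathbb TG^T-(\operatorname{tr}G)\mathbb T,
$$
with $b=k\eta$ in case (I) and $b=k\eta+\eta q'$ in case (II). Since $\mathbb T$ is symmetric and close to $k\bar\eta I$, the map $\mathcal A$ is symmetric and uniformly positive on $\mathbb R^{d\times d}$.

Let $w$ solve the linear equation
$$
(D_t+\kappa-\varepsilon\Delta)w=v,\qquad w(t_0)=0.
$$
By [BCD, Ch. 3], $w\in C(J;B^{h+1})\subset C(J;H^2)$. Put $H=\nabla w$ and $U=(S,H)$. Then
$$
(D_t+\kappa-\varepsilon\Delta)U=(\mathbf B\nabla v,\nabla v)+(F,-H\nabla u). \tag{2.6}
$$

Define a symmetric matrix $\mathbf Q$, depending smoothly on $Z$, by
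$$
\mathbf QU\cdot U=\mathcal AH:H+2\,\mathbf C\Sigma:H+M_0|\Sigma|^2,\qquad\Sigma=S-\mathbf BH .
$$
For a large fixed $M_0$, this form is equivalent to $|U|^2$. Set $\mathcal S=\int\mathbf QU\cdot U$.

The vector $(\mathbf BG,G)$ has $\Sigma=0$. Polarization therefore gives
$$
\mathbf QU\cdot(\mathbf BG,G)=(\mathcal AH+\mathbf C\Sigma):G=(\mathbf CS-\mathcal NH):G. \tag{2.7}
$$
The second derivatives of $w$ cancel in the divergence of $\mathcal NH$:
$$
\partial_l(\mathcal NH)_{il}=\partial_l\big(\mathbb T_{im}\partial_mw_l-\mathbb T_{il}\operatorname{div}w\big)=\partial_l\mathbb T_{im}\,\partial_mw_l-\partial_l\mathbb T_{il}\operatorname{div}w .
$$
Consequently
$$
\Big|\int\mathcal NH:\nabla v\Big|\le C\delta\kappa\|v\|\,\|H\|. \tag{2.8}
$$
Integration by parts and Young's inequality also give
$$
\varepsilon\int\mathbf QU\cdot\Delta U\le-c\varepsilon\|\nabla U\|^2+C\varepsilon\delta^2\kappa^2\mathcal S,
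$$
and the last term is at most $\frac\kappa2\mathcal S$ for small $\delta$.

Now test (2.6) with $\mathbf QU$ and use (2.7) and (2.8). The terms containing $D_t\mathbf Q$, $\operatorname{div}u$ or $H\nabla u$ are $O(g\mathcal S)$. This proves (2.5). ∎

**Lemma 4 (stability).** *Let $Z$ be admissible on $[0,T]$. Let $Z^\sharp\in C([0,T];B^{h+1})$ be any solution with parameters $a^\sharp,\varepsilon^\sharp$ and $\inf\rho^\sharp>0$. Then the inequality of Theorem 1(iii) holds, with $C_T$ depending on $T$, $\sup\|Z^\sharp\|_{B^{h+1}}$ and upper and lower bounds for $\rho^\sharp$.*

*Proof.* Let $r=P(\rho)-P(\rho^\sharp)$, $v=u-u^\sharp$ and $S=(\sigma,\varphi)=(\tau-\tau^\sharp,\eta-\eta^\sharp)$. Subtract the equations, keeping the coefficients and the material derivative of $Z$ on the left.

Both solutions are Lipschitz in $x$, and $\partial_tu^\sharp+u^\sharp\cdot\nabla u^\sharp$ is bounded. Moreover $q(\eta)-q(\eta^\sharp)=q'\varphi-\mathfrak z\varphi^2$, with $|\nabla(\varphi^2)|\lesssim|\varphi|$. We therefore obtain (2.2) with $\Theta=\mathbf CS$, and (2.4) in case (II), where
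$$
\|(F_1,F_2,F)\|\lesssim\|(r,v,S)\|+\big(|a-a^\sharp|+|\varepsilon-\varepsilon^\sharp|\big)\|Z^\sharp\|_{H^2}.
$$
Add (2.3) and (2.5). The integrals of $\mathbf CS:\nabla v$ cancel, and Gronwall's lemma concludes the proof. ∎

## 3. Estimates for one frequency block

Let $Z$ be admissible on $J$. Let $z=(\pi,\varphi,v,\sigma)\in C(J;L^2)$ have spectrum in $\{\frac34\lambda\le|\xi|\le\frac83\lambda\}$, with $\sigma$ symmetric, and suppose that
$$
\begin{cases}
D_t\pi+K\operatorname{div}v-\varepsilon q'\Delta\varphi=f^1,\\
D_t\varphi+\eta\operatorname{div}v-\varepsilon\Delta\varphi=f^2,\\
D_tv+\rho^{-1}(\nabla\pi-\operatorname{div}\sigma)=f^3,\\
D_t\sigma+(a-\varepsilon\Delta)\sigma-\mathcal B\nabla v=f^4,
\end{cases}\tag{3.1}
$$
where $f\in L^1(J;L^2)$.

A large constant $\lambda_0=2^{j_0}\ge1$ is fixed below. **If $\lambda\ge\lambda_0$, the coefficients $K,q',\eta,\rho,\mathcal B$ are evaluated at $Z(t,x)$. If $\lambda<\lambda_0$, they are evaluated at $Z=0$.** The convection in $D_t$ is always kept. Put
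$$
\omega=\kappa\min(1,\lambda^2),\qquad\nu=\min(\omega,\varepsilon\lambda^2),\qquad\ell=a+\varepsilon\lambda^2,
$$
$$
y=\|(\pi,v,\sigma)\|+\varepsilon\lambda\|\varphi\|+\ell\lambda^{-1}\|\sigma\|.
$$

**Proposition 5.** *There are $\lambda_0$ and $\delta$ such that, uniformly in $\lambda,a,\varepsilon$ and $J$,*
$$
\|z(t)\|\lesssim e^{-c\nu(t-t_0)}\|z(t_0)\|+\int_{t_0}^te^{-c\nu(t-t')}\|f\|\,dt', \tag{3.2}
$$
$$
\sup_J\|z\|+\int_J(\omega y+\nu\|z\|)+\sqrt\varepsilon\,\lambda\|(\varphi,\sigma)\|_{L^2(J;L^2)}\lesssim\|z(t_0)\|+\int_J\|f\|. \tag{3.3}
$$
*If $\varepsilon=0$, then also*
$$
\|(\pi,v,\sigma)(t)\|\lesssim e^{-c\omega(t-t_0)}\|z(t_0)\|+\int_{t_0}^te^{-c\omega(t-t')}\|f\|\,dt'. \tag{3.4}
$$

*Proof.* We use the elementary inequalities
$$
\omega\le\ell,\qquad\omega\lesssim\lambda,\qquad\omega\ell\lesssim\lambda^2,\qquad\omega\varepsilon\lambda\lesssim\min\big(\varepsilon\lambda^2,\sqrt{\omega\varepsilon\lambda^2}\big). \tag{3.5}
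$$
The constant $\lambda_0$ is chosen first and $\delta$ last.

**Step 1: cross terms.** Let
$$
I_1=\omega\lambda^{-2}\int v\cdot\operatorname{div}\sigma,\qquad I_2=\omega\lambda^{-2}\int v\cdot\nabla\pi .
$$
Both are $O(\|(\pi,v,\sigma)\|^2)$. We differentiate them using
$$
\frac d{dt}\int\phi\,\partial_i\psi=\int\big(D_t\phi\,\partial_i\psi-\partial_i\phi\,D_t\psi\big)+O\big(g\|\phi\|\|\nabla\psi\|\big).
$$
At $Z=0$ we have $\int\mathcal B\nabla v:\nabla v=k\bar\eta(\|\nabla v\|^2+\|\operatorname{div}v\|^2)$. So for small $\delta$ this integral is at least $c\lambda^2\|v\|^2$.

With $\mathcal R=Cg\|(\pi,v,\sigma)\|^2+C\|f\|\|(\pi,v,\sigma)\|$, we get
$$
I_1'\le-c\omega\|v\|^2+C\omega\ell\lambda^{-1}\|v\|\|\sigma\|+C\omega\|\sigma\|\|(\pi,\sigma)\|+\mathcal R,
$$
$$
I_2'\le-c\omega\|\pi\|^2+C\omega\|(v,\sigma)\|^2+C\omega\varepsilon\lambda\|v\|\|\varphi\|+\mathcal R .
$$
The term containing $\varphi$ is absent if $q\equiv0$. By (3.5) and Young's inequality, $\mathcal I=I_1+\theta_0I_2$ with a small fixed $\theta_0$ satisfies
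$$
\mathcal I'\le-c\omega\|(\pi,v)\|^2+C\ell\|\sigma\|^2+C\omega\varepsilon\lambda\|v\|\|\varphi\|+\mathcal R. \tag{3.6}
$$

**Step 2: the range $\varepsilon\lambda^2\ge\lambda_0^2\kappa$.** Here $\lambda\ge\lambda_0$, $\omega=\nu=\kappa$ and $\ell\le2\varepsilon\lambda^2$.

Apply Lemma 3 in case (II), with $F=(f^4+\varepsilon\sigma,\ f^2+\kappa\varphi)$. The added terms contribute at most
$$
C\kappa\|S\|\mathcal S^{1/2}\le\tfrac\kappa4\mathcal S+C\kappa\|S\|^2 .
$$
For large $\lambda_0$, the last term is absorbed by $c\varepsilon\|\nabla S\|^2$.

The function $r=\pi-q'\varphi$ satisfies (2.2) with $\Theta=\mathbf CS$, $F_1=f^1-q'f^2-\varphi D_tq'$ and $F_2=\rho f^3$. Set
$$
X^2=\int\Big(\frac{r^2}\alpha+\rho|v|^2\Big)+\mathcal S+2\theta\mathcal I .
$$
For small $\theta$ we have $X^2\approx\|(\pi,v)\|^2+\mathcal S$. Add (2.3), (2.5) and $\theta$ times (3.6), and use (3.5). Choosing $\theta$ and then $\delta$ small gives
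$$
\tfrac12(X^2)'+c\kappa X^2+c\varepsilon\lambda^2\|(\varphi,\sigma)\|^2\le CgX^2+C\|f\|X. \tag{3.7}
$$
Moreover $\|z\|\lesssim X$ and $X(t_0)\lesssim\|z(t_0)\|$.

**Step 3: the range $\varepsilon\lambda^2<\lambda_0^2\kappa$.** Here $\nu\le\varepsilon\lambda^2\le\lambda_0^2\nu\le\lambda_0^2\omega$.

If $\lambda\ge\lambda_0$, take $\mathcal S$ from Lemma 3 in case (I), with $F=f^4+\varepsilon\sigma$. The added term contributes at most $\frac\kappa4\mathcal S+C\varepsilon\|\sigma\|^2$, which is absorbed for large $\lambda_0$. If $\lambda<\lambda_0$, take $\mathcal S=\|\sigma\|^2/(2k\bar\eta)$ and test the last equation of (3.1) with $\sigma$. In both cases
$$
\tfrac12\mathcal S'+c(\omega\mathcal S+\ell\|\sigma\|^2)\le\int\sigma:\nabla v+Cg\mathcal S+C(\delta\omega\|v\|+\|f\|)\mathcal S^{1/2}.
$$

Set $X^2=\int(\pi^2/K+\rho|v|^2)+\mathcal S+2\theta\mathcal I$. Adding the acoustic energy identity and $\theta$ times (3.6), for small $\theta$ and then small $\delta$, we obtain
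$$
\tfrac12(X^2)'+c\theta\omega X^2\le\varepsilon\int\frac{q'}K\pi\Delta\varphi+C\theta\omega\varepsilon\lambda\|v\|\|\varphi\|+CgX^2+C\|f\|X, \tag{3.8}
$$
with $c,C$ independent of $\theta$.

To control $\varphi$, put $\zeta=\varphi-\eta\pi/K$. The terms in $\operatorname{div}v$ cancel in its equation:
$$
D_t\zeta=\frac\alpha K\varepsilon\Delta\varphi+f^2-\frac\eta Kf^1-\pi D_t\frac\eta K .
$$
Let $Y^2=X^2+\int\chi\zeta^2$, with a positive weight $\chi$. In $\frac12(Y^2)'$, the integral in (3.8) is replaced by
$$
\mathcal D=\varepsilon\int K^{-1}(q'\pi+\alpha\chi\zeta)\Delta\varphi .
$$
Either $q'(\bar\eta)>0$ or $q\equiv0$.

* If $q'(\bar\eta)>0$, take $\chi=Kq'/(\alpha\eta)$. Then $\mathcal D=\varepsilon\int(q'/\eta)\varphi\Delta\varphi\le-c\varepsilon\lambda^2\|\varphi\|^2$, because $q'/\eta$ is within $O(\delta)$ of a positive constant. By (3.5), the second term on the right of (3.8) is at most $\frac c2\theta\omega X^2+C\theta\varepsilon\lambda^2\|\varphi\|^2$. It is absorbed for small $\theta$.
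* If $q\equiv0$, that term is absent. Take $\chi$ to be a small constant. Then $\mathcal D\le-c\chi\varepsilon\lambda^2\|\varphi\|^2+C\chi\lambda_0^2\omega\|\pi\|^2$, and the last term is absorbed by $c\theta\omega X^2$.

With all constants now fixed, we have shown
$$
\tfrac12(Y^2)'+c\nu Y^2\le CgY^2+C\|f\|Y, \tag{3.9}
$$
where $\|z\|\lesssim Y$ and $Y(t_0)\lesssim\|z(t_0)\|$. From (3.8) and (3.5) we also have
$$
\tfrac12(X^2)'+c\omega X^2\le CgX^2+C(\nu\|z\|+\|f\|)X,\qquad\|(\pi,v,\sigma)\|\lesssim X. \tag{3.10}
$$

**Step 4: conclusion.** Since $\int_Jg\le1$, inequalities (3.7) and (3.9) give (3.2), and (3.10) gives (3.4).

Denote the right side of (3.3) by $\mathcal F$. By (3.2), $\sup\|z\|+\nu\int\|z\|\lesssim\mathcal F$. Then (3.7) or (3.10) gives $\omega\int\|(\pi,v,\sigma)\|\lesssim\mathcal F$. The $L^2$-in-time bound follows by integrating (3.7) in the range of Step 2, and from $\varepsilon\lambda^2\lesssim\nu$ in the range of Step 3.

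Finally, testing the second and fourth equations of (3.1) with $\varphi$ and $\sigma$ gives
$$
\int_J\big(\varepsilon\lambda^2\|\varphi\|+\ell\|\sigma\|\big)\lesssim\mathcal F+\lambda\int_J\|v\|.
$$
Multiplying by $\omega/\lambda\lesssim1$ completes the proof of (3.3). ∎

## 4. The nonlinear terms

We use the homogeneous Littlewood–Paley operators $\dot\Delta_j,\dot S_j$ of [BCD]. Write $F_j=\dot\Delta_jF$, and write $l\sim j$ for $|l-j|\le4$.

By (2.1), $Z_j$ solves (3.1) with $\lambda=2^j$ and source
$$
f_{(j)}=[u\cdot\nabla,\dot\Delta_j]Z+\begin{cases}[\mathbf A(Z),\dot\Delta_j]\nabla V,&j\ge j_0,\\-\dot\Delta_j\big((\mathbf A(Z)-\mathbf A(0))\nabla V\big),&j<j_0.\end{cases}
$$
Let $W=\|V\|_{\dot B^{h+1}}$, so that $W\lesssim\mathcal W$. For an integer $M\ge1$, let $\gamma_i=2^{-Mi}$ for $i\ge0$ and $\gamma_i=1+|i|$ for $i<0$.

**Lemma 6.** *If $\|Z\|_{\mathbb X}$ is small, then*
$$
\|f_{(j)}\|\le CW\sum_l2^{-h|j-l|}\|Z_l\|\qquad(j<j_0), \tag{4.1}
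$$
$$
\|f_{(j)}\|\le C_MW\sum_l\gamma_{j-l}\|Z_l\|+C\beta_j\sum_{l\sim j}\|V_l\|\qquad(j\in\mathbb Z), \tag{4.2}
$$
*where $\beta_j=\|\nabla Z\|_\infty$ for $j\ge j_0$ and $\beta_j=2^j\|Z\|_\infty$ for $j<j_0$.*

*Proof.* We use Bony's decomposition $FG=T_FG+T_GF+R(F,G)$ and its consequence
$$
[F,\dot\Delta_j]\partial G=\Big([T_F,\dot\Delta_j]\partial G+\sum_{l\ge j-2}F_l\,\dot S_{l+2}\partial G_j\Big)-\dot\Delta_jT_{\partial G}F-\dot\Delta_jR(F,\partial G).
$$
By [BCD, Lemma 2.97] and Bernstein's inequality, the term in parentheses is $O(\|\nabla F\|_\infty\sum_{l\sim j}\|G_l\|)$ in $L^2$. Also,
$$
\|\dot\Delta_jT_FG\|\lesssim\sum_{l\sim j}\|\dot S_{l-1}F\|_\infty\|G_l\|,\qquad\|\dot\Delta_jR(F,G)\|\le\sum_{l\ge j-3,\ |l-l'|\le1}\|\dot\Delta_j(F_lG_{l'})\|.
$$

Using $\|F_l\|_\infty\lesssim2^{lh}\|F_l\|$ in the paraproducts and $\|\dot\Delta_j\phi\|\lesssim2^{jh}\|\phi\|_{L^1}$ in the remainders gives
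$$
\|\dot\Delta_j(FG)\|+\|[u\cdot\nabla,\dot\Delta_j]F\|\lesssim\big(\|G\|_{\dot B^h}+\|u\|_{\dot B^{h+1}}\big)\min\Big\{\sum_l2^{-h|j-l|}\|F_l\|,\ 2^{jh}\sup_l2^{-lh}\|F_l\|\Big\}. \tag{4.3}
$$
By Taylor's formula and the algebra and composition properties of $\dot B^h$,
$$
(\mathbf A(Z)-\mathbf A(0))\nabla V=Z\cdot\Psi,\qquad\|\Psi\|_{\dot B^h}\lesssim W,\qquad\|\Psi\|\lesssim\|Z\|_{H^2}. \tag{4.4}
$$
Together, (4.3) and (4.4) prove (4.1).

Next use only the $L^2\times L^\infty$ Hölder inequality in the same decompositions. Each of
$$
[G\cdot\nabla,\dot\Delta_j]F,\qquad[F,\dot\Delta_j]\nabla G,\qquad\dot\Delta_j(F\nabla G)
$$
is then bounded in $L^2$ by
$$
C\|\nabla G\|_\infty\sum_{l\ge j-4}\|F_l\|+C\beta\sum_{l\sim j}\|G_l\|,
$$
with $\beta=\min(\|\nabla F\|_\infty,2^j\|F\|_\infty)$, $\beta=\|\nabla F\|_\infty$ and $\beta=2^j\|F\|_\infty$, respectively. We apply the first bound with $(F,G)=(Z,u)$, and the other two with $F=\mathbf A(Z)-\mathbf A(0)$ and $G=V$.

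For the latter $F$, Meyer's telescoping formula reads
$$
F=\sum_l\mathsf m_lZ_l,\qquad\mathsf m_l=\int_0^1\mathbf A'(\dot S_lZ+\vartheta Z_l)\,d\vartheta,\qquad\|\nabla^i\mathsf m_l\|_\infty\le C_i2^{li}.
$$
It gives $\|F_j\|\le C_M\sum_l\min(1,2^{-M(j-l)})\|Z_l\|$. Hence $\sum_{l\ge j-4}\|F_l\|\le C_M\sum_l\gamma_{j-l}\|Z_l\|$, which proves (4.2). ∎

## 5. Proof of Theorem 1

**Smooth data and $\varepsilon>0$.** In this case (1.1) is a symmetrizable hyperbolic system for $(\rho,u)$, coupled through first-order terms to a strongly parabolic system for $(\eta,\tau)$. We use the classical local theory for such systems [VH, K]. Data in $H^\infty$ with $\inf\rho_0>0$ give a local $H^\infty$ solution. It continues as long as its $H^{d+2}$ norm stays bounded and $\rho$ stays in a compact subset of $(0,\infty)$.

Let $e_j(J)$ be the left side of (3.3) for $z=Z_j$, and let $\omega_j,\nu_j$ be the corresponding rates. Put
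$$
x_j=2^{j(h-1)}+2^{j(h+1)},\qquad e_j=e_j([0,T]),\qquad E(T)=\sum_jx_je_j .
$$
The $e_j$ decrease rapidly as $j\to+\infty$. For $j\le0$ we have $e_j\le C_T(\|Z_j(0)\|+2^j)$, because apart from the damping $a\tau$, every term of $\partial_tZ$ is a derivative of an $L^2$ function or lies in $L^1$. Hence all weighted norms of $(e_j)$ used below are finite, $E$ is continuous, and $E(0)=\|Z_0\|_{\mathbb X}$.

Since $x_j\omega_j\approx\kappa2^{j(h+1)}$,
$$
\sup_{[0,T]}\|Z\|_{\mathbb X}+\kappa\int_0^T\mathcal W\lesssim E(T). \tag{5.1}
$$
Suppose that $E(T)\le\delta_1\kappa$ with $\delta_1$ small. We have $\|Z\|_\infty+\|\nabla Z\|_\infty\lesssim\|Z\|_{\mathbb X}$, and $g\lesssim\mathcal W$ by (2.1). So $Z$ is admissible on $[0,T]$.

Moreover $\int_0^T W\lesssim\delta_1$, and for $l\sim j\ge j_0$,
$$
\int_0^T\|\nabla Z\|_\infty\|V_l\|\lesssim\delta_1\kappa\,\frac{e_l}{\omega_l}\lesssim\delta_1e_l .
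$$
Proposition 5 and Lemma 6 therefore give
$$
e_j\le C\|Z_j(0)\|+C_M\delta_1\sum_l\Gamma_{jl}e_l,\qquad\Gamma_{jl}=\begin{cases}2^{-h|j-l|},&j<j_0,\\\gamma_{j-l},&j\ge j_0.\end{cases} \tag{5.2}
$$

We have $x_j/x_l\lesssim2^{(h-1)(j-l)}$ for $j<j_0$, and $x_j/x_l\lesssim2^{(h+1)(j-l)}$ for $j\ge j_0$. By Young's inequality, $\Gamma$ is bounded on $\ell^1$ with weight $x_j$ if $M>h+1$. In the same way, it is bounded on $\ell^2$ with weight $1+2^{js}$ if $0<s<M$. For small $\delta_1$, (5.2) yields
$$
E(T)\le C\|Z_0\|_{\mathbb X},\qquad\big\|\big((1+2^{js})e_j\big)_j\big\|_{\ell^2}\le C_s\|Z_0\|_{H^s}. \tag{5.3}
$$
The smallness needed for the second bound depends on $s$.

Fix $\delta_1$ so that (5.3) holds for $s=2$ and $s=d+2$, and choose $\delta_0$ with $C\delta_0\le\delta_1/2$. By continuity, $E(T)\le\delta_1\kappa$ throughout the lifespan. The $H^{d+2}$ bound then shows that the solution is global. For any other $s$, (5.3) holds once $\|Z_0\|_{\mathbb X}\le\delta_s\kappa$.

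**General data and $\varepsilon\ge0$.** Apply the above, with $\kappa_*+1$ in place of $\kappa_*$, to the data $\dot S_iZ_0$ and the diffusion coefficients $\varepsilon+2^{-i}$, $i\ge1$. The solutions are uniformly bounded in $B^{h+1}$. By Lemma 4 they form a Cauchy sequence in $C([0,T];L^2)$ for every $T$. By interpolation they converge in $C([0,T];H^1\cap L^\infty)$, so the limit $Z$ solves (1.1).

Each $e_j([0,T])$ converges. By Fatou's lemma, (5.3) holds for $Z$ with $e_j=e_j([0,\infty))$. Since $e_j\ge\sup_t\|Z_j\|$, the series $\sum_jZ_j$ converges uniformly in time in $L^2\cap\mathbb X$, and also in $H^s$ in case (ii). This gives continuity in time. The bounds in (i) and (ii) follow from (5.1) and (5.3).

Finally, $Z$ is admissible on every compact interval, so Lemma 4 gives uniqueness and (iii). ∎

## 6. Proof of Theorem 2

Constants may now depend on $a,\varepsilon$ and the data, unless stated otherwise. We write the stress equation as
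$$
(\partial_t+a-\varepsilon\Delta)\tau=k\bar\eta(\nabla u+\nabla u^T)+\mathcal Q, \tag{6.1}
$$
where $\mathcal Q$ is a constant-coefficient bilinear form in $Z$ and $\nabla(u,\tau)$.

### 6.1. A low-frequency bound

Let $\tau^F=e^{-at}e^{\varepsilon t\Delta}\tau_0$, $\tilde\tau=\tau-\tau^F$ and $\tilde Z=(p,n,u,\tilde\tau)$. We claim that
$$
\mathcal M(t):=\sup_j2^{-jh}\|\tilde Z_j(t)\|\lesssim1,\qquad\text{hence}\qquad\|Z_j(t)\|\lesssim2^{jh}+e^{-at}\|\dot\Delta_j\tau_0\|. \tag{6.2}
$$
For $j\ge j_0$ this follows from the $L^2$ bound. For $j<j_0$, $\tilde Z_j$ solves (3.1) with source
$$
\tilde f_{(j)}=[u\cdot\nabla,\dot\Delta_j]\tilde Z-\dot\Delta_j(Z\cdot\Psi)+\dot\Delta_j\big(0,0,\bar\rho^{-1}\operatorname{div}\tau^F,-u\cdot\nabla\tau^F\big).
$$
Since $Z$ is bounded in $H^2$ and $\operatorname{div}\tau_0\in L^1$, Bernstein's inequality gives $\|\tilde f_{(j)}\|\lesssim2^{jh}$. Also $\tilde Z(0)\in L^1$. So $\mathcal M$ is locally bounded by (3.2).

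The functions $\operatorname{div}\tau^F$, $u\cdot\nabla\tau^F$ and $|\tau^F||\Psi|$ are $O(e^{-at})$ in $L^1$. By (4.3) and (4.4),
$$
2^{-jh}\|\tilde f_{(j)}\|\lesssim W\mathcal M+e^{-at}.
$$
Thus (3.2) gives $\mathcal M(t)\lesssim1+\int_0^tW\mathcal M$. Since $W\in L^1(0,\infty)$, Gronwall's lemma proves (6.2).

### 6.2. Upper bounds for $\varepsilon>0$

Here $\nu_j\ge\varepsilon\min(1,4^j)$. Let $J_i=[2^i,2^{i+1}]$ and
$$
o_i=\int_{J_i}W+\|Z\|_{L^2(J_i;L^\infty)}+\sup_{J_i}\|\nabla Z\|_\infty .
$$
Each of the three terms tends to $0$ as $i\to\infty$:

* $W$ is integrable.
* $\|Z\|_\infty^2\lesssim\|Z\|_{\dot B^{h-1}}\|Z\|_{\dot B^{h+1}}$ is integrable, because $\sum_jx_j\nu_j\int_0^\infty\|Z_j\|<\infty$.
* By (3.2), $\|Z_j(t)\|\to0$ for each $j$. Dominated convergence and (5.3) then give $\|Z(t)\|_{\mathbb X}\to0$.

Fix any $N>s$ and take $M>N$. For $l\sim j<j_0$ we have
$$
2^j\|V_l\|_{L^2(J_i;L^2)}\lesssim\Big(\sup_{J_i}\|Z_l\|\cdot4^l\int_{J_i}\|V_l\|\Big)^{1/2}\lesssim e_l(J_i).
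$$
Hence (4.2) gives, for all $j$,
$$
\int_{J_i}\|f_{(j)}\|\lesssim o_i\sum_l\gamma_{j-l}e_l(J_i). \tag{6.3}
$$
Using (3.2) on $J_{i-1}$ and (3.3) on $J_i$, we also have
$$
e_j(J_i)\lesssim e^{-c\nu_j2^{i-1}}\|Z_j(2^{i-1})\|+\int_{J_{i-1}\cup J_i}\|f_{(j)}\|. \tag{6.4}
$$

Let $\mu_j=\min(2^{jN},2^{js})$ and $b_i=\|(\mu_je_j(J_i))_j\|_{\ell^2}$, which is finite by (5.3). Convolution with $\gamma$ is bounded on $\ell^2$ with weight $\mu_j$. For the first term in (6.4), use (6.2) when $j\le0$ and the $H^s$ bound when $j>0$. With (6.3), this gives
$$
b_i\le C2^{-i(N+h)/2}+Co_ib_i+Co_{i-1}b_{i-1}.
$$
Since $o_i\to0$, induction gives $b_i\lesssim2^{-i(N+h)/2}$. That is,
$$
\|(\mu_j\|Z_j(t)\|)_j\|_{\ell^2}\lesssim(1+t)^{-(N+h)/2}\qquad\text{for every }N>s.
$$

Put $Z^{\rm lo}=\dot S_0Z$ and $Z^{\rm hi}=Z-Z^{\rm lo}$. Use (6.2) for $2^j\le(1+t)^{-1/2}$, and the last bound for the other $j$. We obtain, **for all** $m\ge0$ and $N\ge0$,
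$$
\|\Lambda^mZ^{\rm lo}(t)\|\le C_m(1+t)^{-(h+m)/2},\qquad\|Z^{\rm hi}(t)\|_{H^s}\le C_N(1+t)^{-N}. \tag{6.5}
$$
This proves the first bound in (i).

For the second bound, apply $\Lambda^m\dot S_0$ to (6.1). The linear term on the right is $O((1+t)^{-(h+m+1)/2})$ in $L^2$ by (6.5). The terms of $\mathcal Q$ with a factor $Z^{\rm hi}$ decay faster than every power of $t$. By the fractional Leibniz rule, the remaining terms are bounded by
$$
C\|Z^{\rm lo}\|_\infty\|\Lambda^{m+1}Z^{\rm lo}\|+C\|\nabla Z^{\rm lo}\|_\infty\|\Lambda^mZ^{\rm lo}\|\lesssim(1+t)^{-(h+m+1)/2}.
$$
Here we used $\|\nabla Z^{\rm lo}\|_\infty\lesssim(1+t)^{-h-1/2}$, which follows from (6.5) by interpolation. Since $a>0$, Duhamel's formula gives the same rate for $\Lambda^m\dot S_0\tau$. The high frequencies of $\tau$ are covered by (6.5). This proves (i).

### 6.3. Upper bounds for $\varepsilon=0$

Now $W=\|(p,u,\tau)\|_{\dot B^{h+1}}$ is bounded. Apply (3.4) on $[t/2,t]$, multiply by $2^{j(h+1)}$, and sum over $j$. There are three contributions.

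* By (6.2) and the bound in $\mathbb X$, the values at time $t/2$ contribute $O(t^{-h-1/2})$.
* For $j<j_0$, use (4.1), $\|Z_l\|\le e_l([0,\infty))$ and $2^{j(h+1)}/\omega_j\approx x_j/\kappa$. These sources contribute at most $C\kappa^{-1}E(\infty)\sup_{[t/2,t]}W$.
* For $j\ge j_0$ we have $\omega_j=\kappa$, and (4.2) gives $\sum_{j\ge j_0}2^{j(h+1)}\|f_{(j)}\|\le C\|Z\|_{\mathbb X}W$. These sources obey the same bound.

The constants in the last two items do not depend on $a$ or on the data. Therefore
$$
W(t)\le C't^{-h-1/2}+C_0\delta_0\sup_{[t/2,t]}W,
$$
where $C_0$ depends only on the quantities listed in Theorem 1. We may assume that $2^{h+1/2}C_0\delta_0\le\frac12$. Multiplying by $t^{h+1/2}$ and taking the supremum over $(0,T]$ gives $W(t)\le2C't^{-h-1/2}$.

Use this for $2^j>t^{-1/2}$, and (6.2) for the other $j$. We obtain
$$
\|\Lambda^m(p,u,\tau)\|\lesssim(1+t)^{-(h+m)/2}\qquad(0\le m\le h+1).
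$$
The right side of (6.1) is $O(\|\nabla(u,\tau)\|)$ in $L^2$ and $O(W)$ in $\dot B^h$. Duhamel's formula gives the second bound of (ii) for $m=0$ and $m=h$, and interpolation gives the rest.

### 6.4. Lower bounds

In both cases, the upper bounds and $h\ge1$ imply
$$
\|u\|^2+\|Z\|\,\|\nabla(p,u,\tau)\|\lesssim(1+t)^{-1}. \tag{6.6}
$$
Let $\mathbf m=\rho u+a^{-1}\operatorname{div}\tau$, and let $\mathbb P$ be the Leray projector. By (1.1) and (6.1),
$$
\partial_t\mathbb P\mathbf m=\mathbb P\operatorname{div}\Big(-\rho u\otimes u+a^{-1}\big(\varepsilon\Delta\tau+k\bar\eta(\nabla u+\nabla u^T)+\mathcal Q\big)\Big).
$$
Let $\lambda=2^j\le1$. By (6.2) and $\operatorname{div}\tau_0\in L^1$, we have $\|\operatorname{div}\tau_j\|\lesssim\lambda^h(\lambda+e^{-at})$. Together with (6.2) and (6.6), this gives
$$
\|\partial_t\mathbb P\mathbf m_j\|\lesssim\lambda^h\big(\lambda^2+\lambda(1+t)^{-1}\big).
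$$

The Fourier transform of $\mathbf m(0)\in L^1$ is continuous and nonzero at the origin. Since $d\ge2$, it follows that $\|\mathbb P\mathbf m_j(0)\|\ge c_1\lambda^h$ for small $\lambda$. Given a large $t$, choose $j$ with $\lambda^2t\in(\theta/4,\theta]$, where $\theta$ is small and fixed. Then
$$
\|\mathbb P\mathbf m_j(t)\|\ge\big(c_1-C\theta-C\lambda\log(1+t)\big)\lambda^h\ge\tfrac12c_1\lambda^h .
$$
Also $\|\mathbf m_j-\bar\rho u_j\|\lesssim\lambda^h(\|u\|+\lambda+e^{-at})=o(\lambda^h)$ at time $t$. Hence
$$
\|u_j(t)\|\gtrsim\lambda^h. \tag{6.7}
$$

We next compare $\tau$ with the Newtonian stress; see [HNNP] for this viewpoint in the incompressible case. The difference $\mathcal E=a\tilde\tau-k\bar\eta(\nabla u+\nabla u^T)$ satisfies
$$
(\partial_t+a)\mathcal E=a\varepsilon\Delta\tilde\tau+a\mathcal Q-k\bar\eta\,\partial_t(\nabla u+\nabla u^T).
$$
The momentum equation, (6.2) and (6.6) give $\|\partial_tu_j(t')\|\lesssim\lambda^h(\lambda+(1+t')^{-1})$. So at time $t'$ the $j$-th block of the right side is $O(\lambda^h(\lambda^2+(1+t')^{-1}))$ in $L^2$. Duhamel's formula and $t^{-1}\approx\lambda^2$ give $\|\mathcal E_j(t)\|\lesssim\lambda^{h+2}$.

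On the other hand, (6.7) gives $\|\nabla u_j+\nabla u_j^T\|\ge\sqrt2\|\nabla u_j\|\gtrsim\lambda^{h+1}$, and $\tau^F$ is exponentially small. Thus, for large $t$,
$$
\|\tau_j(t)\|\gtrsim\lambda^{h+1}. \tag{6.8}
$$
Since $\|\Lambda^mF\|\gtrsim\lambda^m\|F_j\|$ and $\lambda\approx t^{-1/2}$, inequalities (6.7) and (6.8) prove (iii). ∎
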